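# The extent of representability problems for coarse-grained pair potentials

Claude

*Autonomous unpublished manuscript*

Henderson's theorem fixes the pair potential that reproduces a radial distribution function exactly, and this potential usually gives the wrong thermodynamics. In practice structure is only matched within a tolerance, and there the theorem is silent. We determine all the pressures, energies and chemical potentials that can be reached as the tolerance goes to zero. The result holds in the thermodynamic limit, at single-phase state points of any density and temperature, for radial hard-core potentials of bounded strength and unrestricted range. If $g(r)$ is matched as a function, exactly one parameter remains free: pressure and energy density can be shifted by a common amount, down to a threshold set by a Maxwell construction. If $g(r)$ is matched as a histogram, however fine, exactly one more parameter becomes free: the energy can be lowered arbitrarily at fixed pressure. Pressure and chemical potential can never be adjusted independently. For anisotropic molecules at low density whose structure admits an exact inversion, it follows that structure, pressure and energy are simultaneously representable in the histogram sense, but not in the stronger one.

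## I. Introduction

Replacing a molecule by a single site with an isotropic pair interaction discards information, and a central task of coarse-graining is to find out what the loss costs. A common choice is to preserve the radial distribution function $g(r)$. Henderson [1] argued that at given density and temperature this leaves no freedom in the potential, and Frommer, Hanke and Jansen [2] proved his statement in the thermodynamic limit.

Johnson, Head-Gordon and Louis [3] inverted the structure of TIP4P-Ew water and found that the resulting potentials miss the virial pressure and the energy by wide margins. From uniqueness they concluded that no radial pair potential can represent structure and thermodynamics together, an instance of the *representability problem* [4,5].

This conclusion rests on an exact match of $g(r)$, and it is not clear how much of it survives a small error. Visibly different potentials can have nearly the same pair statistics [6], and in the gas phase the linearized inversion is provably ill-posed [7]. Practitioners exploit this slack. They add a weak attractive ramp to correct the pressure [8], or impose the pressure as a constraint [9]. For water the correction was found to spoil the compressibility [10]. Other remedies leave the class of pair Hamiltonians, for example by adding volume-dependent terms [11]. To our knowledge, no earlier work establishes which thermodynamic properties are compatible with an arbitrarily good fit and which are not.

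Here we answer that question. Two mechanisms change the thermodynamics without changing the structure. One is the classical weak, long-ranged tail of van der Waals theory [12]. The other is a rapid radial oscillation of the potential, which lowers the energy and the entropy but is invisible in a histogram. We prove that for potentials of bounded strength *there is no third mechanism*, and we find the exact range of the two. The proof of the main theorem uses no density expansion and no closure approximation.

The paper is organized as follows. Section II defines the two notions of fit and states the theorem. Section III develops four estimates that are uniform in the range of the potential. Section IV proves the theorem and applies it to the compressibility and to molecular fluids. Section V discusses the consequences for coarse-graining, and the Appendix proves a strict form of the Gibbs–Bogoliubov inequality.

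## II. Representability for approximate fits

### A. Pair potentials of bounded strength

We work in three dimensions, with $k_B$ and the thermal wavelength set to one and $\beta=1/T$. Fix a core diameter $\sigma$, and let $\rho_{cp}$ be the close-packing density. A radial potential $v$ is *admissible* if it is $+\infty$ for $r<\sigma$, and is real and measurable with $|v(r)|\le Dr^{-3-\eta}$ for $r\ge\sigma$. The constants $D,\eta>0$ may depend on $v$. The *strength* of $v$ is

$$\|v\|=\sum_{j\ge1}j^2\sup_{j\sigma\le r<(j+1)\sigma}|v(r)| . \tag{1}$$

Integrals without a stated domain run over $\{x\in\mathbb R^3: r=|x|\ge\sigma\}$. The $j$th shell holds at most $Cj^2$ hard spheres. Hence, for a hard-core configuration $\omega$ and a point $x$ at distance at least $\sigma$ from it,

$$\sum_{y\in\omega}|v(|x-y|)|\le C\|v\|,\qquad \int|v|\le C\|v\|,\qquad |v(r)|\le C\|v\|\,r^{-2}. \tag{2}$$

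A bound on $\|v\|$ thus limits the energy of one particle. It does not limit the range or the smoothness of $v$.

A *state* $\nu$ is a translation-invariant probability law on hard-core configurations. It has a density $\rho(\nu)$, a spherically averaged pair function $g$, a potential energy density $u_v(\nu)=\frac12\rho^2\int vg$, and an entropy density $s(\nu)$. The free energy density is

$$f_v(\rho)=\min_{\rho(\nu)=\rho}F_v(\nu),\qquad F_v(\nu)=u_v(\nu)-Ts(\nu), \tag{3}$$

and the minimizers are the *equilibrium states* at density $\rho$. We use two standard facts [13,14].

* The entropy density is affine, and equals the infimum over cubes $\Lambda$ of the entropy in $\Lambda$ divided by $|\Lambda|$. Its superlevel sets are compact under local convergence, and $\rho(\nu)$ and $u_v(\nu)$ are continuous.
* With $\Xi_\Lambda$ the grand partition function,

$$P_v(\mu)=\lim_{\Lambda}\frac{T}{|\Lambda|}\log\Xi_\Lambda=\max_\nu\,[\mu\rho(\nu)-F_v(\nu)], \tag{4}$$

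and the maximizers are exactly the translation-invariant Gibbs states.

It follows that $f_v$ is finite and convex on $(0,\rho_{cp})$, and concave in $v$. An equilibrium state is a Gibbs state whose chemical potential $\mu$ is the slope of $f_v$ at $\rho$, and its pressure is $P=\rho\mu-f_v(\rho)$. Throughout, the potential is held fixed when the density is varied.

By Eq. (2), $f_v$ differs from the hard-sphere free energy by at most $C\|v\|$. Convexity then bounds $\mu$ uniformly when $\|v\|\le M$ and $\rho$ lies in a compact subset of $(0,\rho_{cp})$. Below, $c$ and $C$ denote positive constants that depend only on $\sigma$, $T$, $M$ and this compact set.

### B. Binned and resolved fits

Fix $T$ and $0<\rho<\rho_{cp}$, and let $g_0$ be the radial distribution function of some reference fluid. As in Ref. [3], we suppose that the inversion succeeds: $g_0$ belongs to an equilibrium state of an admissible potential $v_0$. We write $f_0,P_0,u_0,\mu_0,s_0$ for the properties of *this pair model*, which generally differ from those of the reference.

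Consider admissible potentials $v_n$ with $\sup_n\|v_n\|<\infty$, and equilibrium states of $v_n$ at density $\rho$, with properties $g_n,f_n,P_n,u_n,\mu_n$.

* The sequence is a *binned fit* if $\int_{r_1<r<r_2}(g_n-g_0)\to0$ for every bin $\sigma\le r_1<r_2<\infty$.
* It is a *resolved fit* if $\int_{r<R}(g_n-g_0)^2\to0$ for every $R$.

We shall see that the $g_n$ are uniformly bounded. A binned fit therefore converges weakly on bounded sets, and pointwise convergence implies a resolved fit.

### C. The attainable thermodynamics

Let $\Phi(\xi)=\xi\log\xi-\xi+1\ge0$, and define

$$t_*=\rho^2\inf_{0<\rho'<\rho_{cp},\ \rho'\ne\rho}\frac{f_0(\rho')-f_0(\rho)-\mu_0(\rho'-\rho)}{(\rho'-\rho)^2}\ \ge0 . \tag{5}$$

The condition $t\ge-t_*$ says that $f_0(\rho')+t\rho'^2/\rho^2$ touches its convex envelope at $\rho$. In other words, the state point survives the Maxwell construction.

**Theorem.** *Suppose that $g_0(r)\to1$ as $r\to\infty$.*

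*(a) Along a binned fit the triple $(P_n,u_n,\mu_n)$ is bounded. If it converges, its limit has the form*

$$P=P_0+t,\qquad u=u_0+t-q,\qquad \mu=\mu_0+\frac{2t}{\rho},\qquad t\ge-t_*,\quad q\ge0 . \tag{6}$$

*Here*

$$q=\lim_{R\to\infty}\limsup_{n\to\infty}\frac{T\rho^2}{2}\int_{r<R}g_0\,\Phi(g_n/g_0), \tag{7}$$

*and $q=0$ if and only if the fit is resolved. Moreover, for every $\rho'\in(0,\rho_{cp})$,*

$$\limsup_n f_n(\rho')\le f_0(\rho')+t\rho'^2/\rho^2, \tag{8}$$

*and $f_n(\rho)\to f_0(\rho)+t$.*

*(b) Suppose also that all equilibrium states of $v_0$ at density $\rho$ have the same radial distribution function. Then every pair $t\ge-t_*$, $q\ge0$ is attained by a binned fit. For $q=0$ the fit can be chosen so that $\sup_r|g_n-g_0|\to0$.*

Both hypotheses hold whenever $v_0$ has a unique translation-invariant Gibbs state at $\mu_0$ (see Section III B). In the $(P,u)$ plane, resolved fits fill exactly a half-line and binned fits fill exactly a wedge.

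## III. Methods

### A. Particle insertion

Let $m=e^{-\beta v}-1$ be the Mayer function, equal to $-1$ in the core. It is bounded by $C$, and $\int_{\mathbb R^3}|m|\le C$. The weight for inserting a particle at $x$ is

$$\lambda(x|\omega)=\exp\Big[\beta\mu-\beta\sum_{y\in\omega}v(|x-y|)\Big].$$

It vanishes if $x$ overlaps a core, and otherwise lies between $c$ and $C$. Gibbs states, in finite or infinite volume, satisfy the Georgii–Nguyen–Zessin identity [15]

$$E\sum_{x\in\omega}G(x,\omega\setminus x)=E\int_{\mathbb R^3} G(x,\omega)\lambda(x|\omega)\,dx . \tag{9}$$

Thus $E\lambda(x)=\rho$. Since $\lambda(y|\omega\cup x)=\lambda(y|\omega)[1+m(x-y)]$, the pair density is $[1+m(x-y)]E\lambda(x)\lambda(y)$. If $Y(r)$ denotes the spherical average of $E\lambda(0)\lambda(x)$, then

$$\rho^2g(r)=e^{-\beta v(r)}\,Y(r). \tag{10}$$

Given the configuration outside a region $A$, the partition function of $A$ is at most $e^{C|A|}$. So $A$ is empty with probability at least $e^{-C|A|}$. Taking for $A$ the balls of radius $\sigma$ around $x$ and $y$ gives $E\lambda(x)\lambda(y)\ge c$. In particular $c\le g\le C$ for $r\ge\sigma$.

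For a bounded function $\varphi$ of bounded support, put $I_1=\sum_{x\in\omega}\varphi(x)-\int_{\mathbb R^3}\varphi\lambda$. This is the "innovation" of spatial statistics [16]. Write $D_xG=G(\omega\cup x)-G(\omega)$. Equation (9) gives

$$E[GI_1]=E\int_{\mathbb R^3}\varphi(x)\lambda(x)D_xG\,dx,\qquad EI_1=0,\qquad EI_1^2\le C\int_{\mathbb R^3}\varphi^2 . \tag{11}$$

The last bound follows on taking $G=I_1$, because $D_xI_1=\varphi(x)-\int_{\mathbb R^3}\varphi(y)\lambda(y)m(x-y)\,dy$.

The following lemma is proved in the Appendix.

**Lemma 1.** *The function $f_v$ is differentiable on $(0,\rho_{cp})$. If $\|v\|,\|v'\|\le M$ and $g$ belongs to an equilibrium state of $v$ at density $\rho$, then*

$$f_{v'}(\rho)\le f_v(\rho)+\tfrac12\rho^2\int(v'-v)g-c\int(v'-v)^2 . \tag{12}$$

Without its last term, Eq. (12) is the Gibbs–Bogoliubov inequality, which is immediate from Eq. (3).

### B. Structure at large separations

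A fit controls $g$ only at finite distances. The next lemma shows that this is enough. Let $\chi_\ell$ be the indicator of the ball of radius $\ell\ge\sigma$, normalized to unit integral, and set

$$V(\ell)=\mathrm{Var}\sum_{x\in\omega}\chi_\ell(x)=\frac{3\rho}{4\pi\ell^3}+\rho^2\int_{\mathbb R^3}(\chi_\ell*\chi_\ell)(g-1). \tag{13}$$

**Lemma 2.** *In an equilibrium state with $\|v\|\le M$ we have, for $r\ge\sigma$, $|Y'(r)|\le C$ and*

$$|Y(r)-\rho^2|+|g(r)-1|\le C\,[V(\ell)+\ell^{-3}+\ell/r]. \tag{14}$$

*Proof.* The field $\lambda(x)$ is stationary, measurable and bounded, with mean $\rho$. By Bochner's theorem its covariance is the Fourier transform of a positive measure $\Sigma$ of total mass at most $C$. Averaging over directions gives

$$Y(r)-\rho^2=\int_{\mathbb R^3}\frac{\sin|k|r}{|k|r}\,d\Sigma(k).$$

The $r$-derivative of the integrand is at most $2/r$ in modulus, which bounds $Y'$.

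Wavevectors with $|k|>1/\ell$ contribute at most $C\ell/r$. For $|k|\le1/\ell$ we have $|\hat\chi_\ell(k)|^2\ge\frac12$, so Eq. (11) with $\varphi=\chi_\ell$ gives

$$\Sigma(|k|\le1/\ell)\le2\,\mathrm{Var}\int_{\mathbb R^3}\chi_\ell\lambda\le4V(\ell)+C\ell^{-3}.$$

This proves the bound for $Y$. The bound for $g$ follows from Eqs. (2) and (10). ∎

A unique translation-invariant Gibbs state is ergodic, so $V(\ell)\to0$ and hence $g\to1$. This justifies the remark after the Theorem.

### C. Rapid oscillations

**Lemma 3.** *Let $v_n,v_n'$ be admissible, with bounded strengths. Suppose that $e^{-\beta v_n'}-e^{-\beta v_n}$ vanishes beyond a fixed radius $R$ and tends weakly to zero. Then $f_{v_n'}(\rho')-f_{v_n}(\rho')\to0$ for every $\rho'\in(0,\rho_{cp})$.*

*Proof.* Let $\delta_n=e^{-\beta v_n'}-e^{-\beta v_n}$. We interpolate the Mayer function rather than the potential, setting $m_\varepsilon=m+\varepsilon\delta_n$ for $0\le\varepsilon\le1$. The corresponding potential lies pointwise between $v_n$ and $v'_n$, so its strength is bounded. Differentiating the product of pair factors gives

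$$\frac{d}{d\varepsilon}\log\Xi_\Lambda=\frac12E\iint_{\Lambda^2}\delta_n(x-y)\lambda(x)\lambda(y)\,dx\,dy .$$

We apply Plancherel's theorem for each configuration separately, use $\lambda\le C$, and integrate over $\varepsilon$. This yields

$$|P_{v_n'}(\mu)-P_{v_n}(\mu)|\le C\sup_k|\hat\delta_n(k)| \tag{15}$$

uniformly for bounded $\mu$. Legendre transformation gives the same bound for the free energies.

Because $\delta_n$ is radial,

$$\hat\delta_n(k)=4\pi\int_\sigma^R\delta_n(r)\,\frac{r\sin|k|r}{|k|}\,dr ,$$

which is at most $CR^2/|k|$ in modulus. On bounded sets of $k$ the $\hat\delta_n$ are equicontinuous and tend to zero pointwise. Hence they tend to zero uniformly in $k$. ∎

Replacing one bond at a time in this way is analogous to the counting lemma for graph limits [17].

### D. Distant tails

**Lemma 4.** *Fix $\rho'\in(0,\rho_{cp})$. Let $v_0+K$ be admissible, with $\|K\|\le M$ and $K=0$ for $r<R$. Then*

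$$f_{v_0+K}(\rho')\le f_0(\rho')+\tfrac12\rho'^2\int K+o(1)\qquad(R\to\infty), \tag{16}$$

*uniformly in $K$.*

*Proof.* We adapt the cell construction of Ref. [12]. Let $\nu'$ be an equilibrium state of $v_0$ at density $\rho'$, with pair density $\rho_2'(x)$. Arrange cubes of side $\ell=R/2$ periodically, separated by empty corridors of width $\sigma$. Fill them with independent copies of the restriction of $\nu'$ to a cube, and average over translations.

The resulting state $\nu$ has density $\theta\rho'$, where $\theta=\ell^3/(\ell+\sigma)^3$, and entropy density at least $\theta s(\nu')$. Its pair density is $A(x)\rho'_2(x)+B(x)\rho'^2$. Here $A(x)$ and $B(x)$ are the probabilities that two points at separation $x$ fall in the same cube and in different cubes, respectively.

For fixed $x$ we have $A\to1$ and $B\to0$, so $u_{v_0}(\nu)\to u_{v_0}(\nu')$ by dominated convergence. For $|x|\ge R$ we have $A=0$ and $|1-B|\le2(1-\theta)$. The energy due to $K$ is therefore $\frac12\rho'^2\int K+O(1-\theta)$. Using $\nu$ as a trial state bounds $f_{v_0+K}(\theta\rho')$ by the right side of Eq. (16). The slopes of $f_{v_0+K}$ near $\rho'$ are uniformly bounded, so $\theta\rho'$ can be replaced by $\rho'$. ∎

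## IV. Results

### A. Constraints on every fit

We prove part (a). Boundedness of the triple follows from Section II A. Suppose it converges, and define

$$t=\lim_n f_n(\rho)-f_0(\rho),$$

which exists because $f_n(\rho)=\rho\mu_n-P_n$. Let $R$ run over multiples of $\sigma$. We write $a\simeq b$ when $\lim_{R\to\infty}\limsup_{n\to\infty}|a-b|=0$. Free energies without an argument are evaluated at $\rho$.

*Large separations.* By Eq. (13), $V_n(\ell)\to V_0(\ell)$ for each $\ell$. Also $V_0(\ell)\to0$ as $\ell\to\infty$, since $g_0\to1$. Lemma 2 therefore gives

$$\sup_{r\ge R}\big(|g_n-1|+|Y_n-\rho^2|\big)\simeq0 . \tag{17}$$

So for any functions $w$ of bounded strength, which may depend on $n$ and $R$,

$$\int_{r\ge R}wg_n\simeq\int_{r\ge R}w\simeq\int_{r\ge R}wg_0 . \tag{18}$$

*The averaged Boltzmann factor.* Take a subsequence along which $e^{-\beta v_n}$ converges weakly, and call the limit $e^{-\beta\bar v}$. By Fatou's lemma, $\bar v$ has finite strength after modification on a null set. Define two admissible potentials of bounded strength:

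$$\tilde v=\begin{cases}\bar v,&r<R,\\ v_n,&r\ge R,\end{cases}\qquad\qquad v'=v_0+v_n-\tilde v .$$

The first keeps the tail of $v_n$ and removes its oscillations. The second transplants these oscillations onto $v_0$. For fixed $R$, Lemma 3 applies to the pairs $(v_n,\tilde v)$ and $(v_0,v')$. Hence, at every density, $f_{\tilde v}\simeq f_n$ and $f_{v'}\simeq f_0$.

We now use Lemma 1 for the state of $v_0$, and the Gibbs–Bogoliubov inequality for the state of $v_n$:

$$f_{\tilde v}\le f_0+\tfrac12\rho^2\int(\tilde v-v_0)g_0-c\int(\tilde v-v_0)^2, \tag{19}$$

$$f_{v'}\le f_n-\tfrac12\rho^2\int(\tilde v-v_0)g_n . \tag{20}$$

Adding these gives

$$c\int_{r<R}(\bar v-v_0)^2\le\tfrac12\rho^2\int(\tilde v-v_0)(g_0-g_n)+(f_n-f_{\tilde v})+(f_0-f_{v'}).$$

On $r<R$ the function $\tilde v-v_0$ does not depend on $n$, and $g_n-g_0$ tends weakly to zero. On $r\ge R$ we use Eq. (18). The right side is thus $\simeq0$. The left side is independent of $n$ and nondecreasing in $R$, so $\bar v=v_0$ almost everywhere.

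Since the subsequence was arbitrary, the whole sequence satisfies

$$\xi_n:=e^{-\beta(v_n-v_0)}\to1\quad\text{weakly}. \tag{21}$$

The $Y_n$ are equicontinuous by Lemma 2. Equations (10) and (21) show that $Y_0$ is their only locally uniform limit point. Together with Eq. (17), this gives

$$\sup_{r\ge\sigma}|Y_n-Y_0|\to0 . \tag{22}$$

*Pressure and chemical potential.* We may now take $\bar v=v_0$, so that $\tilde v=v_0+K$ with $K=(v_n-v_0)1_{r\ge R}$. By Eq. (18), Eqs. (19) and (20) bound $f_n-f_0$ from both sides by the same quantity:

$$t\simeq\tfrac12\rho^2\int_{r\ge R}(v_n-v_0). \tag{23}$$

Since $f_n(\rho')\simeq f_{v_0+K}(\rho')$, Lemma 4 and Eq. (23) prove Eq. (8).

Convexity gives $f_n(\rho')\ge f_n(\rho)+\mu_n(\rho'-\rho)$. Passing to the limit with Eq. (8),

$$f_0(\rho')+t\rho'^2/\rho^2\ \ge\ f_0(\rho)+t+\mu\,(\rho'-\rho)\qquad\text{for all }\rho' . \tag{24}$$

Equality holds at $\rho'=\rho$, where $f_0$ is differentiable. Therefore $\mu=\mu_0+2t/\rho$, and $P=\rho\mu-f_0-t=P_0+t$. Substituting $\mu$ back into Eq. (24) gives

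$$f_0(\rho')-f_0(\rho)-\mu_0(\rho'-\rho)+t(\rho'-\rho)^2/\rho^2\ge0 ,$$

which is $t\ge-t_*$.

*Energy.* By Eqs. (18) and (23), the region $r\ge R$ contributes $\simeq t$ to $u_n$. On $r<R$ we have $v_n=v_0-T\log\xi_n$ and $g_n=g_0\xi_nY_n/Y_0$. Using Eqs. (21) and (22),

$$u_n\simeq t+\tfrac12\rho^2\int_{r<R}g_0\,\xi_n(v_0-T\log\xi_n)\simeq u_0+t-\frac{T\rho^2}{2}\int_{r<R}g_0\,\Phi(\xi_n). \tag{25}$$

Hence $q=u_0+t-u$ is nonnegative. Equation (22) allows us to replace $\xi_n$ by $g_n/g_0$, which gives Eq. (7).

Finally, $g_n/g_0$ lies in a fixed compact subset of $(0,\infty)$, on which $\Phi(\xi)$ is bounded above and below by positive multiples of $(\xi-1)^2$. The integral in Eq. (7) is nondecreasing in $R$. So $q=0$ exactly when the fit is resolved. This proves (a). ∎

### B. Potentials that attain the constraints

We use the theorem of Lebowitz and Penrose [12] in the following form. Let $\phi$ be continuous with compact support, and either nonpositive or with nonnegative Fourier transform. Then, as $\gamma\to0$, the free energy of $v_0+\gamma^3\phi(\gamma r)$ tends to the convex envelope of $f_0(\rho')+\frac12\rho'^2\int_{\mathbb R^3}\phi$.

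Suppose first that $t>-t_*$ or $t=0$. Let $\xi$ be a positive step function of period one and mean one, and set

$$v_n=v_0+K_n-T\,1_{\sigma\le r<2\sigma}\log\xi(nr/\sigma),\qquad K_n=\frac{2t}{\rho^2}\,\chi_{n\sigma}*\chi_{n\sigma}. \tag{26}$$

The strengths are bounded, since $\|K_n\|\le C|t|$. Choose $\theta\in(0,1)$ with $t/\theta\ge-t_*$. The Lebowitz–Penrose theorem gives, at density $\rho$,

$$f_{v_0+K_n}\to f_0+t,\qquad f_{v_0+K_n/\theta}\to f_0+t/\theta . \tag{27}$$

We must show that the structure converges. Let $w$ be the indicator of a bin, and let $\varepsilon$ be real. The Gibbs–Bogoliubov inequality and Lemma 3 give

$$\tfrac12\varepsilon\rho^2\int wg_n\ \ge\ f_{v_n+\varepsilon w}-f_{v_n}=f_{v_0+K_n+\varepsilon w}-f_{v_0+K_n}+o(1).$$

Now write

$$v_0+K_n+\varepsilon w=(1-\theta)\Big(v_0+\frac{\varepsilon w}{1-\theta}\Big)+\theta\Big(v_0+\frac{K_n}{\theta}\Big).$$

Concavity in the potential and Eq. (27) then yield

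$$\liminf_n\ \tfrac12\varepsilon\rho^2\int wg_n\ \ge\ (1-\theta)\big[f_{v_0+\varepsilon w/(1-\theta)}-f_0\big]. \tag{28}$$

To evaluate the right side, let $g^{(\varepsilon)}$ belong to an equilibrium state of $v_0+\varepsilon w$. By Eq. (3), $f_{v_0+\varepsilon w}-f_0$ lies between $\frac12\varepsilon\rho^2\int wg^{(\varepsilon)}$ and $\frac12\varepsilon\rho^2\int wg_0$. As $\varepsilon\to0$, compactness shows that these states accumulate only at equilibrium states of $v_0$. By hypothesis all of those have pair function $g_0$.

The right side of Eq. (28) is therefore $\frac12\varepsilon\rho^2\int wg_0+o(\varepsilon)$. Letting $\varepsilon\to0$ from both sides gives $\int wg_n\to\int wg_0$. So Eq. (26) is a binned fit.

Part (a) now applies to each convergent subsequence. Equation (23) returns the prescribed $t$. Since $K_n\to0$ uniformly, Eq. (25) gives

$$q=\frac{T\rho^2}{2}\Big(\int_0^1\Phi(\xi(y))\,dy\Big)\int_{r<2\sigma}g_0 . \tag{29}$$

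Let $\xi$ equal $(1+p)/(2p)$ on a fraction $p$ of its period, and $1/2$ on the rest. As $p$ decreases from $1$ to $0$, Eq. (29) runs continuously from $0$ to $\infty$, so every $q\ge0$ occurs. For $q=0$ we take $\xi=1$. Then $v_n\to v_0$ uniformly, and Eqs. (10) and (22) show that $g_n\to g_0$ uniformly.

The remaining case is $t=-t_*<0$. The strengths in Eq. (26) stay bounded as $t\downarrow-t_*$, so a diagonal sequence attains it. We use bins with rational endpoints for this, or the uniform norm when $q=0$. This proves (b). ∎

### C. Pressure correction and compressibility

Letting $\rho'\to0$ and $\rho'\to\rho$ in Eq. (5) gives

$$t_*\le\min\Big(P_0,\ \frac{1}{2\kappa_0}\Big), \tag{30}$$

where $1/\kappa_0=\rho^2f_0''(\rho)$ is the bulk modulus, when it exists. No fit, whatever its range or shape, can lower the pressure by more than half the bulk modulus.

Smaller reductions also have a cost. Define the bulk modulus over a density step $\delta$ by

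$$B(\delta)=\rho^2\,\frac{f(\rho+\delta)+f(\rho-\delta)-2f(\rho)}{\delta^2}.$$

Equation (8) and $f_n(\rho)\to f_0(\rho)+t$ imply, for every fixed step,

$$\limsup_n B_n(\delta)\le B_0(\delta)+2(P-P_0). \tag{31}$$

A fit that lowers the pressure thus lowers the bulk modulus by at least twice as much. For a mean-field tail this is the familiar van der Waals relation, and Eq. (31) shows that no other correction does better. The direction agrees with the trade-off reported for water [10]. By contrast, the oscillating term in Eq. (26) leaves the limiting isotherm unchanged, by Lemma 3.

### D. Molecular reference fluids

Let the reference have pressure $P_{\rm ref}$ and potential energy density $u_{\rm ref}$, and define

$$t_{\rm ref}=P_{\rm ref}-P_0,\qquad q_{\rm ref}=(P_{\rm ref}-u_{\rm ref})-(P_0-u_0).$$

The Theorem reduces representability of structure, pressure and energy to a test on these two numbers:

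| Type of fit | Representable if and only if |
|---|---|
| resolved | $t_{\rm ref}\ge-t_*$ and $q_{\rm ref}=0$ |
| binned | $t_{\rm ref}\ge-t_*$ and $q_{\rm ref}\ge0$ |

*Low density.* Consider rigid molecules whose centres have a hard core $\sigma$. Let their pair energy $W$ be invariant under joint rotations, with $|W|\le Dr^{-3-\eta}$ outside the core. Write $\langle\cdot\rangle$ for the average over both orientations, and define

$$\Gamma=\int\Big[\big\langle\Phi(e^{-\beta W})\big\rangle-\Phi\big(\langle e^{-\beta W}\rangle\big)\Big].$$

Because $\Phi$ is strictly convex, $\Gamma>0$ unless $W$ is almost everywhere independent of orientation. The quantity $-\frac12\rho^2\Gamma$ is the low-density orientational pair entropy [18].

**Corollary.** *Suppose that $\Gamma>0$, and that for all small $\rho$ the centre–centre structure is reproduced by admissible potentials $v_0$ of uniformly bounded strength. Then for all sufficiently small $\rho$, a binned fit attains both $P_{\rm ref}$ and $u_{\rm ref}$, but no resolved fit does.*

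*Proof.* At small $\rho$ the Gibbs states are unique. The Mayer and virial series converge for both fluids, with bounds that are uniform in $v_0$ by Eq. (2) [13,19]. To leading order they give

$$\beta P=\rho-\tfrac12\rho^2\int_{\mathbb R^3}(g-1)+O(\rho^3),\qquad g=\langle e^{-\beta W}\rangle+O(\rho)\ \text{ uniformly in }r,$$

$$\beta(P-u)=\rho+\tfrac12\rho^2\Big[\tfrac43\pi\sigma^3+\int\langle\Phi(e^{-\beta W})\rangle\Big]+O(\rho^3),$$

and the same formulas hold with $v_0$ in place of $W$.

The two fluids share $g_0$. Hence $t_{\rm ref}=O(\rho^3)$, and $|e^{-\beta v_0}-\langle e^{-\beta W}\rangle|\le C\rho$. Between these two values, $|\Phi'|$ is at most $\beta\max(|v_0|,Dr^{-3-\eta})$, whose integral is bounded. Therefore

$$q_{\rm ref}=\tfrac12T\rho^2\,\Gamma+O(\rho^3)>0 . \tag{32}$$

The virial series also gives $f_0''\ge c$ on an interval $(0,\rho_1]$ that does not depend on $\rho$. Let $\rho\le\rho_1/2$. The quotient in Eq. (5) is then bounded below by a positive constant for $\rho'\le\rho_1$. For larger $\rho'$ the same holds, because the numerator is nondecreasing there and the denominator is at most $\rho_{cp}^2$. Thus $t_*\ge c\rho^2>|t_{\rm ref}|$ for small $\rho$, and the Theorem applies. ∎

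*Any density.* Measure orientations with the normalized uniform measure. The molecular centres form a state with pair function $g_0$, so by Eq. (3) their entropy density is at most $s_0$. The orientations add a nonpositive term, the mapping entropy [20]. Whenever that term is nonzero, $s_{\rm ref}<s_0$.

Equation (6) and $Ts=u+P-\rho\mu$ give $s=s_0-q/T$. For such a reference, therefore, no resolved fit reproduces the entropy, and none reproduces $P$, $u$ and $\mu$ together. A binned fit reproduces the entropy and the pressure together exactly when $t_{\rm ref}\ge-t_*$.

## V. Conclusions

We have replaced the uniqueness argument for representability by a description of everything that approximate structural fits can achieve. The impossibility statement of Ref. [3] is stable against small errors in $g(r)$ in a definite form: resolved fits preserve $P-u$. It does not hold for the pressure or the energy separately. Nor does it follow from agreement of histograms alone, as the Corollary shows. The combination $2P-\rho\mu$ is preserved by all fits.

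The second free parameter has a practical price. The oscillating potentials have forces that grow as the bins are refined. If the forces outside the core are uniformly bounded, Eq. (10) and Lemma 2 make the $g_n$ equicontinuous, and every binned fit is resolved. Models with bounded forces therefore have just one adjustable parameter. Correcting their pressure by $t$ also changes their energy density by $t$.

For water, the structure-derived pressure can be far too high [5], so Eqs. (30) and (31) are the relevant constraints. Deciding whether the required correction lies above $-t_*$ needs the isotherm of the fixed potential $v_0$, which we have not computed.

Several restrictions should be kept in mind. We assume a common hard core and the existence of $v_0$. The results concern the limit of vanishing structural error and give no rate of convergence. They also make no claim about sequences of potentials whose strength diverges. Within these restrictions, the classification in Eq. (6) is complete.

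## Appendix. Strict Gibbs–Bogoliubov inequality

Strict convexity in the potential underlies the variational treatment of the inverse problem [21]. Lemma 1 requires a uniform version, which we obtain from lower bounds on fluctuations. We work in a cube $\Lambda$ with free boundary conditions, with $\|v\|\le M$ and $\mu$ bounded. Integrals over particle positions run over $\Lambda$.

*Number fluctuations.* Take $\varphi=1_\Lambda$ and $G=N$ in Eq. (11). This gives $\mathrm{Cov}(N,I_1)=\int_\Lambda E\lambda\ge c|\Lambda|$ and $EI_1^2\le C|\Lambda|$. By Cauchy–Schwarz, $\mathrm{Var}\,N\ge c|\Lambda|$, a bound of the type due to Ginibre [22]. Hence $P_v(\mu)$ is strictly convex, and its Legendre transform $f_v$ is differentiable.

*Pair fluctuations.* Let $w=v'-v$ outside the core and $w=0$ inside it. Abbreviate

$$w_{ij}=w(|x_i-x_j|),\quad m_{ij}=m(x_i-x_j),\quad \lambda_i=\lambda(x_i|\omega),\quad \lambda_{ij}=\lambda_i\lambda_j(1+m_{ij}),$$

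and put $Q=\iint w_{12}^2\,dx_1dx_2$. Define

$$I_2=\sum_{x_1\ne x_2\in\omega}w_{12}-2\sum_{x_1\in\omega}\int w_{12}\lambda_2\,dx_2+\iint w_{12}\lambda_{12}\,dx_1dx_2 .$$

Applying Eq. (9) twice to the first term and once to the second gives

$$E[GI_2]=E\iint w_{12}\lambda_{12}\,D_{x_1}D_{x_2}G\,dx_1dx_2 . \tag{A1}$$

In particular $EI_2=0$. For real $\alpha$, let $H=\alpha N-\sum_{\rm pairs}w$. Then $D_{x_1}D_{x_2}H=-w_{12}$. Section III A gives $E\lambda_{12}\ge c$ outside the core, so

$$|\mathrm{Cov}(H,I_2)|\ge cQ . \tag{A2}$$

To bound $EI_2^2$, note that inserting $x_1$ multiplies $\lambda_j$ by $1+m_{1j}$. Therefore

$$\begin{aligned}D_{x_1}D_{x_2}I_2={}&2w_{12}-2\sum_{x_3\in\omega}\int w_{34}\lambda_4m_{14}m_{24}\,dx_4\\&-2\int\lambda_4\big[w_{14}(1+m_{14})m_{24}+w_{24}(1+m_{24})m_{14}\big]dx_4\\&+\iint w_{34}\lambda_{34}(m_{13}+m_{14}+m_{13}m_{14})(m_{23}+m_{24}+m_{23}m_{24})\,dx_3dx_4 .\end{aligned}$$

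Substitute this into Eq. (A1), and apply Eq. (9) to the sum over $x_3$. That step replaces $\lambda_{12}\lambda_4$ by $\lambda_{12}\lambda_{34}(1+m_{13})(1+m_{23})$. After symmetrizing in $x_3$ and $x_4$, most of the four-point terms cancel, leaving

$$\begin{aligned}EI_2^2={}&2\int_{\Lambda^2}w_{12}^2\,E\lambda_{12}-4\int_{\Lambda^3}w_{12}w_{14}(1+m_{14})m_{24}\,E[\lambda_{12}\lambda_4]\\&+\int_{\Lambda^4}w_{12}w_{34}\,(m_{13}m_{24}+m_{14}m_{23}-m_{13}m_{14}m_{23}m_{24})\,E[\lambda_{12}\lambda_{34}].\end{aligned}\tag{A3}$$

Bound each product of two $w$'s by half the sum of their squares. In every resulting term, each position not in the squared factor is tied to it by a Mayer function. Since $\lambda$ and $m$ are bounded and $m$ is integrable, $EI_2^2\le CQ$. With Eq. (A2), Cauchy–Schwarz gives

$$\mathrm{Var}\,H\ge cQ . \tag{A4}$$

*Proof of Eq. (12).* Let $\mu=f_v'(\rho)$ and $\mu+\alpha=f'_{v'}(\rho)$, and set $p(\varepsilon)=P_{v+\varepsilon w}(\mu+\varepsilon\alpha)$ for $0\le\varepsilon\le1$. In finite volume the second derivative of $p$ is $\beta\,\mathrm{Var}\,H/|\Lambda|$. Equation (A4) holds uniformly along the segment, and $Q/|\Lambda|\to\int w^2$. Hence $p(\varepsilon)-c\varepsilon^2\int w^2$ is convex.

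Using the given equilibrium state of $v$ in Eq. (4) shows that the right derivative of $p$ at zero is at least $\alpha\rho-\frac12\rho^2\int wg$. Therefore

$$p(1)\ge p(0)+\alpha\rho-\tfrac12\rho^2\int wg+c\int w^2 .$$

Since $p(0)=\mu\rho-f_v(\rho)$ and $p(1)=(\mu+\alpha)\rho-f_{v'}(\rho)$, this is Eq. (12). ∎
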